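\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ribbon concordance and $0$-concordance]
{Ribbon concordance and $0$-concordance \\ of surface-knots via quandle homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse, at each prime, to the theorem of Carter, Saito and Satoh on quandle cocycle invariants under ribbon concordance. It follows that the cocycle invariants of all finite Alexander quandles obstruct $0$-sliceness. We also show that a twist-spun knot is $0$-slice only if it is ribbon. Under a homological condition, we classify twist-spins with hyperbolic fiber up to $0$-concordance. Finally, no $r$-twist-spin of a non-trivial torus knot with $r\geq 2$ is ribbon concordant to its reverse.
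\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

By a {\it surface-knot} we mean a smooth, closed, connected and oriented surface in $S^4$, and by a {\it sphere-knot} one of genus zero. We write $F_1\geq F_0$, and call $F_1$ {\it ribbon concordant} to $F_0$, when some concordance in $S^4\times[0,1]$ from $F_0$ at height $0$ to $F_1$ at height $1$ has critical points only of index $0$ and $1$. The equivalence relation generated by $\geq$ is the {\it $0$-concordance} of Melvin \cite{Mel}, which we denote by $\sim$. We have $F\sim F'$ exactly when a third surface-knot is ribbon concordant to both (see \cite{Sun,Jos}). The classes form a commutative monoid under connected sum. A surface-knot is {\it $0$-slice} if it is $0$-concordant to a trivial one.

Carter, Saito and Satoh \cite{CSS} proved that if $F_1\geq F_0$, then every value of the quandle cocycle invariant $\Phi_\theta(F_1)$ is a value of $\Phi_\theta(F_0)$. The opposite inclusion is false (Remark~\ref{rem35}), and Sunukjian \cite{Sun} remarked that this invariant gives no information on $0$-concordance. The known obstructions to $0$-concordance come from other sources: Rochlin and $d$-invariants \cite{Sun}, rational homology cobordism \cite{DM}, and Alexander ideals and peripheral subgroups \cite{Jos}.

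Our first purpose is to supply the missing direction of the theorem of \cite{CSS}. For a quandle $X$, let $\Inn(X)$ be the group generated by the maps $S_x:y\mapsto y*x$, and let $\Dis(X)$ be the subgroup generated by the maps $S_xS_y^{-1}$. We write $\Z_m=\Z/m\Z$. For each prime $p$, we define in Section~\ref{sec3} a quotient $Q_p(F)$ of the knot quandle. Every coloring of $F$ by a finite quandle $X$ such that $\Dis(X)$ is a $p$-group factors through $Q_p(F)$.

\begin{theorem}\label{thm11}
If $F_1\geq F_0$, then the induced map $Q_p(F_0)\to Q_p(F_1)$ is injective, and
$$H^Q_n\bigl(Q_p(F_0);\Z_{p^k}\bigr)\longrightarrow H^Q_n\bigl(Q_p(F_1);\Z_{p^k}\bigr)$$
is an isomorphism for all $n$ and $k$. For $n=3$, it carries the fundamental class of $F_0$ to that of $F_1$.
\end{theorem}

The last sentence is what the argument of \cite{CSS} gives. The rest says that the concordance loses nothing at $p$: every cocycle of $Q_p(F_0)$ with values in a finite abelian $p$-group extends to $Q_p(F_1)$. In particular, the quandle homology of $Q_p(F)$ with these coefficients, together with the fundamental class, is an invariant of $0$-concordance. We write $\zero$ for a multi-set all of whose elements are zero.

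\begin{corollary}\label{cor12}
Suppose that $F\# J$ is $0$-slice for some surface-knot $J$. Then $\Phi_\theta(F)=\zero$ for every $3$-cocycle $\theta$, with any coefficients, of every finite quandle $X$ such that $\Dis(X)$ is nilpotent. This includes all finite Alexander quandles.
\end{corollary}

The source of Theorem~\ref{thm11} is a property of knot groups which also gives a classification. Recall that for $r\geq1$ the $r$-twist-spin $\tau^rK$ of a classical knot $K$ is fibered, and that its closed fiber is the cyclic branched cover $\Sigma_r(K)$ \cite{Zee}. This manifold is irreducible when $K$ is prime \cite{Plo}.

We say that two fibered sphere-knots have the same {\it type} if some isomorphism of their groups commutes with the abelianizations onto $\Z$ and matches the fundamental classes of the closed fibers. For aspherical fibers, this means that there is an orientation preserving homotopy equivalence of the fibers commuting with the monodromies up to homotopy. We call a finitely generated abelian group {\it large} unless it is finite cyclic or is $\Z_2\oplus\Z_{2m}$ with $m$ odd.

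\begin{theorem}\label{thm13}
Let $F$ and $F'$ be connected sums of fibered sphere-knots with irreducible closed fibers. If $F\sim F'$, then each type whose closed fiber has large first homology occurs equally often among the summands of $F$ and of $F'$.
\end{theorem}

\begin{corollary}\label{cor14}
Suppose that $\Sigma_r(K)$ is hyperbolic and has large first homology. If $\tau^rK\sim\tau^sK'$ with $K'$ prime and $s\geq1$, then $s=r$ and $K'=K$, up to the orientation of the string when $r=2$. Moreover, the twist-spins given by all such pairs $(r,K)$ with $r\geq3$ are a basis of a free commutative submonoid.
\end{corollary}

If $K$ is hyperbolic and $r\geq3$, then $\Sigma_r(K)$ is hyperbolic, except for the figure-eight knot with $r=3$ \cite{BP}. For odd $r$, the group $H_1(\Sigma_r(K))$ has the form $B\oplus B$ \cite{Gor1}, so it is large unless its order is $1$ or $4$.

The next two results have no homological hypothesis. Cochran \cite{Coc} showed that $\tau^rK$ is not ribbon when $K$ is non-trivial and $r\geq 2$. Many of these knots are known not to be $0$-slice \cite{Sun,DM,Jos}. However, those obstructions vanish when the fiber is a homology sphere bounding a contractible manifold, as for the $13$-twist-spun trefoil.

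\begin{theorem}\label{thm15}
Let $F$ be a fibered sphere-knot such that $F\# J$ is $0$-slice for some sphere-knot $J$. Then the closed fiber of $F$ is $S^3$ or a connected sum of copies of $S^1\times S^2$. In particular, if $K$ is non-trivial and $r\geq2$, then $\tau^rK$ has no inverse in the monoid of sphere-knots.
\end{theorem}

Since $\tau^0K$ is ribbon and $\tau^1K$ is trivial, this answers the $0$-slice ribbon problem of \cite{Jos} for twist-spins. It also shows that they provide none of the torsion asked for in \cite{DM}. For ribbon concordance itself, the inclusion of \cite{CSS} becomes an equality, with multiplicities.

\begin{theorem}\label{thm16}
Let $F_1$ be a fibered sphere-knot with irreducible closed fiber. If $F_1\geq F_0$, then $\Phi_\theta(F_1)=\Phi_\theta(F_0)$ as multi-sets, for every $3$-cocycle $\theta$ of every finite quandle. If $F_0$ is also fibered, then $F_0$ and $F_1$ have the same type.
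\end{theorem}

Section~\ref{sec2} collects the facts we need on the exterior of a ribbon concordance. Theorem~\ref{thm11} and Corollary~\ref{cor12} are proved in Section~\ref{sec3}, using a lemma on quandle homology whose proof is given in the Appendix. Section~\ref{sec4} contains the proofs of Theorem~\ref{thm13} and Corollary~\ref{cor14}. In Section~\ref{sec5} we prove Theorems~\ref{thm15} and \ref{thm16}, and extend the application in \cite{CSS} to all torus knots (Corollary~\ref{cor55}).

\begin{remark}
We do not know whether the word ``large'' can be removed from Theorem~\ref{thm13} and Corollary~\ref{cor14}. Our proof gives nothing when the fiber is a homology sphere. Nor do we know whether Corollary~\ref{cor12} holds for all finite quandles.
\end{remark}

\section{The exterior of a ribbon concordance}\label{sec2}

A {\it marked group} is a triple $(G,P,t)$, where $P$ is a subgroup of $G$ and $t$ is a central element of $P$ that normally generates $G$. It defines a quandle
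$$Q(G,P,t)=P\backslash G,\qquad Pg*Ph=Pgh^{-1}th.$$
For a surface-knot $F$ with exterior $E(F)$, let $G(F)$ be the knot group, $P(F)$ the peripheral subgroup, and $t$ a meridian. Let $N(F)$ be the commutator subgroup of $G(F)$. The knot quandle is $Q(F)=Q(G(F),P(F),t)$ \cite{Joy}.

An $X$-coloring of $F$ is a homomorphism $C:Q(F)\to X$. It determines a homomorphism $\rho_C:G(F)\to\Inn(X)$ such that
\begin{equation}\label{eq1}
C(Pg)=C(P)\,\rho_C(g),\qquad \rho_C(N(F))\subset\Dis(X).
\end{equation}
The signed sum of the triple points of a diagram defines the {\it fundamental class} $[F]\in H^Q_3(Q(F);\Z)$; see \cite{Tan}. The invariant $\Phi_\theta(F)$ of \cite{CJKLS} is the multi-set of the values $\langle C^*\theta,[F]\rangle$ over all $X$-colorings $C$.

Suppose that $F_1\geq F_0$. Put $G_i=G(F_i)$, and let $W$ be the exterior of the concordance. The following facts are standard \cite{Gor2,Jos}. For some $n$, the manifold $W$ is obtained from $E(F_0)\times[0,1]$ by attaching $n$ $1$-handles and $n$ $2$-handles, and $H_*(W,E(F_0);\Z)=0$. From the other end only $3$- and $4$-handles are attached, so $\pi_1W=G_1$. Hence
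\begin{equation}\label{eq2}
G_1=\langle G_0,x_1,\dots,x_n\mid r_1,\dots,r_n\rangle,
\end{equation}
where the matrix of exponent sums of the $x_i$ in the $r_l$ has determinant $\pm1$. The natural map $j:G_0\to G_1$ sends $t$ to $t$ and $P(F_0)$ onto $P(F_1)$. The induced map $Q(F_0)\to Q(F_1)$ is the one along which colorings are restricted in \cite{CSS}. The diagrams used there have the same triple points, so that
\begin{equation}\label{eq3}
j_*[F_0]=[F_1].
\end{equation}

For a sphere-knot $F$, put $M(F)=E(F)\cup(S^1\times D^3)$. A capped Seifert hypersurface lifts to the infinite cyclic cover of $M(F)$ and defines a class $y(F)\in H_3(N(F);\Z)$, as in \cite{Coc}. A Seifert hypersurface of the concordance shows that
\begin{equation}\label{eq4}
j_*y(F_0)=y(F_1).
\end{equation}
If $F$ is fibered with closed fiber $Y$, then $M(F)$ is a mapping torus of $Y$, and we have $N(F)=\pi_1Y$ and $y(F)=[Y]$. For a connected sum, $N(F\#J)=N(F)*N(J)$ and $y(F\#J)=y(F)+y(J)$.

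We use geometrization freely, together with the residual finiteness of $3$-manifold groups; see \cite{AFW}.

\section{Invariants by using $p$-perfect subgroups}\label{sec3}

Fix a prime $p$. A group $S$ is {\it $p$-perfect} if $H_1(S;\Z_p)=0$. For any group $G$, let $R(G)$ be the union of its finitely generated $p$-perfect subgroups. Two such subgroups generate a third, so this union is directed. Thus $R(G)$ is a $p$-perfect normal subgroup, and every homomorphism $G\to G'$ sends $R(G)$ into $R(G')$. We put $\bar G=G/R(G)$ and
$$Q_p(F)=Q\bigl(\bar G(F),\bar P(F),t\bigr),$$
where $\bar P(F)$ is the image of $P(F)$ in $\bar G(F)$. Note that $R(G(F))\subset N(F)$. By \eqref{eq1}, every $X$-coloring factors through $Q_p(F)$ when $\Dis(X)$ is a finite $p$-group.

Suppose that $F_1\geq F_0$. Up to homotopy, we regard $W$ as a finite simplicial complex containing $E=E(F_0)$, in which all simplices outside $E$ have dimension at most two. For a map $Z\to W$, we denote the preimage of $E$ by $Z_E$.

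The next lemma is the tower argument of Howie \cite{How1}, taken modulo $p$ as in \cite{Ger,HS,Krs}. The use of acyclic covers in the proposition after it goes back to \cite{Ada,BDS}; see \cite{Iva} for a recent application to $3$-manifold groups.

\begin{lemma}\label{lem31}
Let $D_0$ be a finite connected complex, and $f:D_0\to W$ a simplicial map with $f_*\pi_1D_0\subset R(G_1)$. Then $f$ factors simplicially through a finite connected complex $Z$ such that
$$H_1(Z;\Z_p)=0,\qquad H_2(Z,Z_E;\Z_p)=0,$$
and the simplices of $Z$ outside $Z_E$ have dimension at most two.
\end{lemma}

\begin{proof}
The image of $\pi_1D_0$ lies in a $p$-perfect subgroup with generators $s_1,\dots,s_m$. These satisfy relations $s_i=w_i(s_1,\dots,s_m)$, where all exponent sums in the words $w_i$ are divisible by $p$. Attach to $D_0$ a loop for each $s_i$ and a $2$-cell for each of these relations. Attach further $2$-cells expressing generators of $\pi_1D_0$ as words in the $s_i$. We obtain a finite complex $D$ with $H_1(D;\Z_p)=0$. After subdividing the new cells, we can extend $f$ simplicially over $D$.

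Let $Z_1$ be the image of $D$ in $W$. If $H_1(Z_i;\Z_p)\neq0$, choose a connected $\Z_p$-cover of $Z_i$. The map from $D$ lifts to this cover, and we let $Z_{i+1}$ be the image of a lift. The map $Z_{i+1}\to Z_i$ is onto. It is not an isomorphism, because the cover has no section. So $Z_{i+1}$ has more simplices than $Z_i$. Since no $Z_i$ has more simplices than $D$, we reach a complex $Z$ with $H_1(Z;\Z_p)=0$.

The vanishing of $H_2(W,E;\Z_p)$ is inherited at each step. It passes to subcomplexes, because there are no relative $3$-chains. It passes to $\Z_p$-covers, because the module $\Z_p[\Z_p]$ has a finite filtration with trivial quotients.
\end{proof}

\begin{proposition}\label{prop32}
If $F_1\geq F_0$, then $\bar G_0\to\bar G_1$ is injective. With $\Lambda=\Z_p[\bar G_1]$, there is an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq5}
0\longrightarrow\Lambda^n\stackrel{\partial}{\longrightarrow}\Lambda^n\longrightarrow\Z_p[\bar G_1/\bar G_0]\longrightarrow\Z_p\longrightarrow0.
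\end{equation}
Moreover, $H_*(\bar G_0;\Z_{p^k})\to H_*(\bar G_1;\Z_{p^k})$ is an isomorphism for every $k$.
\end{proposition}

\begin{proof}
Let $g\in G_0$ satisfy $j(g)\in R(G_1)$. Apply Lemma~\ref{lem31} to a loop in $E$ representing $g$. The exact sequence of the pair $(Z,Z_E)$ gives $H_1(Z_E;\Z_p)=0$. So the component of $Z_E$ containing the loop has a finitely generated $p$-perfect fundamental group. Its image in $G_0$ contains $g$, and hence $g\in R(G_0)$. This proves the injectivity.

Let $\hat W$ be the cover of $W$ with fundamental group $R(G_1)$. Let $c$ be a simplicial $2$-cycle of $(\hat W,\hat W_E)$ modulo $p$, supported in a finite connected subcomplex $D_0$. Apply Lemma~\ref{lem31} to the projection $D_0\to W$. Since $\pi_1Z$ is finitely generated and $p$-perfect, the map $Z\to W$ lifts to $\hat W$. We can choose the lift so that the composite $D_0\to Z\to\hat W$ is the inclusion. The image of $c$ in $Z$ is a relative $2$-cycle, and so is zero as a relative chain. Therefore $c=0$, and $H_2(\hat W,\hat W_E;\Z_p)=0$.

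We also have $H_1(\hat W;\Z_p)=0$, and the components of $\hat W_E$ are indexed by $\bar G_1/\bar G_0$. Hence
$$H_1(\hat W,\hat W_E;\Z_p)\cong\Delta:=\ker\bigl(\Z_p[\bar G_1/\bar G_0]\to\Z_p\bigr).$$
The handle chain complex of $(\hat W,\hat W_E)$ has the form $\partial:\Lambda^n\to\Lambda^n$, which gives \eqref{eq5}.

The augmentation of $\partial$ is the exponent sum matrix of \eqref{eq2}, which is invertible. Thus $H_*(\bar G_1;\Delta)=0$. Shapiro's lemma gives the last assertion for $k=1$, and the five lemma gives it for all $k$.
\end{proof}

The passage from groups to quandles is made by the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem33}
Let $(G,P,t)\to(G',P',t')$ be a homomorphism of marked groups. Suppose that $G\to G'$ and $P\to P'$ induce isomorphisms on homology with coefficients in $\Z_p$. Then $Q(G,P,t)\to Q(G',P',t')$ induces isomorphisms on quandle homology with coefficients in $\Z_{p^k}$, in all degrees and for all $k$.
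\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{thm11}$]
By Proposition~\ref{prop32}, we may regard $\bar G_0$ as a subgroup of $\bar G_1$. Then $\bar P(F_0)=\bar P(F_1)$, so the map of coset spaces is injective. Lemma~\ref{lem33} gives the isomorphisms, and \eqref{eq3} gives the assertion on fundamental classes.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor12}$]
A coloring of $F$ extends to $F\#J$ by a constant color on $J$, and this does not change its weight. So we may assume that $F$ is $0$-slice. The knot quandle of a trivial surface-knot is a point. By Theorem~\ref{thm11}, the image of $[F]$ in $H^Q_3(Q_p(F);\Z_{p^k})$ is therefore zero for all $p$ and $k$.

Let $C$ be an $X$-coloring. By \eqref{eq1}, the group $\Gamma=G(F)/(N(F)\cap\ker\rho_C)$ has the form $L\rtimes\Z$ with $L$ finite and nilpotent. We mark $\Gamma$ and its quotients by the images of $P(F)$ and $t$. Then $C$ factors through the finite quandle $Q(\Gamma)$. It suffices to show that the image $z$ of $[F]$ in $H^Q_3(Q(\Gamma);\Z)$ is zero.

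Fix $p$, and write $L=L_p\times L'$, where $L_p$ is the Sylow $p$-subgroup. The kernel of $\Gamma\to\Gamma/L'$ has order prime to $p$, so Lemma~\ref{lem33} applies to this map. The group $\Gamma/L'=L_p\rtimes\Z$ has no non-trivial $p$-perfect subgroup. Hence $Q(F)\to Q(\Gamma/L')$ factors through $Q_p(F)$. It follows that $z$ vanishes with coefficients in $\Z_{p^k}$, and so is divisible by $p^k$. This holds for all $p$ and $k$ in a finitely generated abelian group, and thus $z=0$.
\end{proof}

\begin{remark}\label{rem35}
The invariant $\Phi_\theta$ of a fixed finite quandle is not itself a $0$-concordance invariant. Let $F_0$ be the $2$-twist-spun trefoil, whose knot quandle has two generators $a$ and $b$. Its invariant for a suitable cocycle $\theta$ of the dihedral quandle $R_3$ is not $\zero$ \cite{CJKLS}. Form $F_1\geq F_0$ by adding a trivial sphere with meridian $x$ and a $1$-handle that gives the relation $x=(a*x)*b$. In $R_3$ this relation reads $3x=a+2b$, which forces $a=b$. Hence $\Phi_\theta(F_1)=\zero$.
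\end{remark}

\section{Fibered knots with large homology}\label{sec4}

We first determine $R(\pi)$ for the group $\pi$ of a fiber.

\begin{lemma}\label{lem41}
Let $Y$ be a closed, orientable, irreducible $3$-manifold, and put $\pi=\pi_1Y$. If the pro-$p$ completion of $\pi$ is infinite, then $Y$ is aspherical and $R(\pi)=1$. Otherwise $\bar\pi$ is a finite $p$-group. If $H_1(Y;\Z)$ is large, then the first case occurs for some $p$.
\end{lemma}

\begin{proof}
Suppose that the completion is infinite. Then $\pi$ is infinite, so $Y$ is aspherical. A non-trivial finitely generated subgroup of infinite index in $\pi$ maps onto $\Z$, by the compact core theorem \cite{How2}. A subgroup of finite index maps non-trivially to some finite $p$-quotient of $\pi$, since these quotients have unbounded order. Hence it maps onto $\Z_p$. Thus $R(\pi)=1$.

Suppose that the completion is a finite group $\Gamma$. The kernel of $\pi\to\Gamma$ is finitely generated and $p$-perfect, so $\bar\pi=\Gamma$. The corresponding cover of $Y$ is a $\Z_p$-homology sphere on which $\Gamma$ acts freely. Therefore $\Gamma$ has periodic cohomology, and so it is cyclic or generalized quaternion. It follows that $H_1(Y;\Z)$ is finite, and that its Sylow $p$-subgroup is cyclic or $\Z_2\oplus\Z_2$. If this happens for every $p$, then $H_1(Y;\Z)$ is not large.
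\end{proof}

By a {\it $3$-manifold subgroup} we mean a subgroup isomorphic to the fundamental group of a closed, orientable, aspherical $3$-manifold.

\begin{lemma}\label{lem42}
If $F_1\geq F_0$, then every $3$-manifold subgroup $S$ of $\bar G_1$ fixes exactly one point of $\bar G_1/\bar G_0$.
\end{lemma}

\begin{proof}
By \eqref{eq5}, the module $\Delta$ has a free resolution of length one over $\Z_p[S]$. Apply ${\rm Ext}(-,A)$ to $0\to\Delta\to\Z_p[\bar G_1/\bar G_0]\to\Z_p\to0$, where $A$ is a $\Z_p[S]$-module. We obtain
$$H^3(S;A)\cong\prod_xH^3(S_x;A),$$
where $x$ runs over representatives of the $S$-orbits, and $S_x$ is the stabilizer of $x$.

Take $A=\Z_p[S]$. If $S_x$ has infinite index, it is the group of an open aspherical $3$-manifold, and its factor vanishes. If $S_x$ has finite index $m$, its factor is $H_0(S_x;A)$ by Poincar\'e duality, and has dimension $m$. In the same way, the left side has dimension one. So there is exactly one finite orbit, and it is a single point.
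\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm13}$]
Let the summands of $F$ have closed fibers $Y_1,\dots,Y_m$. Put $\pi_i=\pi_1Y_i$, and let $\Gamma_i=\pi_i\rtimes\langle t\rangle$ be the group of the $i$-th summand. Fix a prime $p$, and let $I$ be the set of those $i$ for which $\pi_i$ has infinite pro-$p$ completion. We use primed symbols for $F'$. By Lemma~\ref{lem41}, it suffices to find a bijection $I\to I'$ that preserves types.

We have
$$\bar G:=\bar G(F)=(\bar\pi_1*\cdots*\bar\pi_m)\rtimes\langle t\rangle.$$
Indeed, the kernel of the map from $G(F)$ to the right side is normally generated by the groups $R(\pi_i)$. On the other hand, the right side has no non-trivial finitely generated $p$-perfect subgroup, by Lemma~\ref{lem41} and the Kurosh subgroup theorem. For $i\in I$ we have $\bar\pi_i=\pi_i$, and $\Gamma_i$ is a retract of $\bar G$.

Choose $F''$ with $F''\geq F$ and $F''\geq F'$. Put $H=\bar G(F'')$, and let $\phi:H\to\Z$ be the abelianization. By Proposition~\ref{prop32}, both $\bar G$ and $\bar G'=\bar G(F')$ are subgroups of $H$.

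Let $S\subset\ker\phi$ be a $3$-manifold subgroup. By Lemma~\ref{lem42}, it is conjugate into $\bar G\cap\ker\phi$. It is infinite, non-cyclic and freely indecomposable. So by the Kurosh theorem it is conjugate into $\pi_i$ for some $i\in I$.

Next suppose that $g\pi_ig^{-1}\subset\pi_l$ with $g\in H$ and $i,l\in I$. Then $\pi_i$ fixes both of the cosets $\bar G$ and $g^{-1}\bar G$. By the uniqueness in Lemma~\ref{lem42}, we have $g\in\bar G$. The free product structure then gives $l=i$ and $g\in\Gamma_i$.

Consequently, the groups $\pi_i$ $(i\in I)$ represent, without repetition, the $H$-conjugacy classes of maximal $3$-manifold subgroups of $\ker\phi$. Moreover, $\Gamma_i$ is the normalizer of $\pi_i$ in $H$. The same holds for $F'$. Hence there is a bijection $i\mapsto i'$ from $I$ to $I'$ such that $\Gamma'_{i'}$ is conjugate to $\Gamma_i$ in $H$. The conjugation commutes with $\phi$, and it sends $[Y'_{i'}]$ to $\varepsilon_i[Y_i]$ for some $\varepsilon_i=\pm1$.

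It remains to see that $\varepsilon_i=1$. By \eqref{eq4}, we have $\sum_i[Y_i]=\sum_l[Y'_l]$ in $H_3(H;\Z)$. Let $e$ be the product of the orders of the finite groups $\bar\pi_i$ $(i\notin I)$ and $\bar\pi'_l$ $(l\notin I')$. Since $e$ annihilates the third homology of these groups,
$$e\sum_{i\in I}(1-\varepsilon_i)[Y_i]=0$$
in $H_3(H;\Z)$. By Proposition~\ref{prop32}, the same relation holds in $H_3(\bar G;\Z_{p^k})$. Applying the retraction onto $\Gamma_i$, we find that $e(1-\varepsilon_i)[Y_i]=0$ in $H_3(\Gamma_i;\Z_{p^k})$. By the Wang sequence, $[Y_i]$ has order $p^k$ in this group. As $k$ is arbitrary, $\varepsilon_i=1$.
\end{proof}

\begin{lemma}\label{lem43}
Suppose that $\Sigma_r(K)$ is hyperbolic, and that $\tau^sK'$ $(s\geq1)$ has the same type as $\tau^rK$. Then $s=r$ and $K'=K$, up to the orientation of the string when $r=2$.
\end{lemma}

\begin{proof}
The manifold $\Sigma_s(K')$ has the same fundamental group as $\Sigma_r(K)$, so it is hyperbolic. By the orbifold theorem \cite{BP}, the quotient orbifolds $(S^3,K,r)$ and $(S^3,K',s)$ are hyperbolic.

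In $G=G(\tau^rK)$ the element $t^r$ is central, and $G/\langle t^r\rangle$ is the orbifold group \cite{Zee}. The latter has trivial center, so $\langle t^r\rangle$ is the whole center of $G$. Thus $r$ is the index of the image of the center in the abelianization $\Z$. Hence $s=r$, and the given isomorphism descends to the orbifold groups.

By Mostow rigidity, this isomorphism is induced by an isometry, which is a homeomorphism $(S^3,K')\to(S^3,K)$. It preserves the orientation of $S^3$, because the fundamental classes of the fibers correspond. It sends the meridian to the meridian in the first homology $\Z_r$ of the orbifold groups. So it also preserves the orientation of the string when $r\geq3$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor14}$]
By Theorem~\ref{thm13}, the knots $\tau^rK$ and $\tau^sK'$ have the same type, and Lemma~\ref{lem43} applies. By the same lemma, distinct pairs $(r,K)$ with $r\geq3$ give distinct types. Theorem~\ref{thm13} then shows that there is no relation among these twist-spins.
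\end{proof}

\section{Obstructions by using compact Lie groups}\label{sec5}

We recall the theorem of Gerstenhaber and Rothaus \cite{GR}. Let $\mathcal G$ be a compact connected Lie group, and consider $m$ equations in $m$ unknowns with coefficients in $\mathcal G$. If the matrix of exponent sums is non-singular, then the system has a solution in $\mathcal G$. Gordon \cite{Gor2} introduced this theorem into the study of ribbon concordance, and it is also the basis of Agol's work \cite{Ago}. The first part of the next proposition is Gordon's argument.

\begin{proposition}\label{prop51}
Suppose that $F_1\geq F_0$. Then every homomorphism $G_0\to\mathcal G$ factors through $j:G_0\to G_1$. Also, every homomorphism $N(F_0)\to\mathcal G$ factors through $j:N(F_0)\to N(F_1)$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq2}. For the second, multiply each $x_i$ by a power of $t$ so that it lies in $N(F_1)$. Then $N(F_1)$ is obtained from $N(F_0)$ by adjoining generators $t^{-l}x_it^l$ and relations $t^{-l}r_it^l$ $(l\in\Z)$. Their exponent sums form the matrix of an endomorphism of $\Z[t^{\pm1}]^n$. Its determinant is $\pm1$ at $t=1$, so it is injective.

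Thus any finite set of these relations has linearly independent exponent vectors. After setting the surplus unknowns equal to $1$, we can solve such a set in $\mathcal G$. Since a product of copies of $\mathcal G$ is compact, the whole system has a solution.
\end{proof}

\begin{remark}
Let $X$ be a conjugacy class in $\mathcal G$, regarded as a quandle. An $X$-coloring of $F$ is the same as a homomorphism $G(F)\to\mathcal G$ sending $t$ into $X$. By Proposition~\ref{prop51} and \eqref{eq3}, the set of values of $\Phi_\theta$ is then a $0$-concordance invariant, for every $3$-cocycle $\theta$ of $X$.
\end{remark}

For aspherical fibers we use almost flat bundles. Following Gromov \cite{Gro}, we say that a closed oriented $4$-manifold $M$ has {\it infinite K-area} if it carries Hermitian vector bundles $\xi$ with unitary connections such that $\int_M\ch_2(\xi)\neq0$ and the norm $\|R^\xi\|$ is arbitrarily small. Here $\|R^\xi\|$ is the supremum of the operator norm of the curvature. The property does not depend on the metric, and it pulls back along maps of non-zero degree.

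\begin{lemma}\label{lem53}
Let $F_1\geq F_0$ be sphere-knots. If $M(F_0)$ has infinite K-area, then so does $M(F_1)$.
\end{lemma}

\begin{proof}
Put $M_i=M(F_i)$ and $V=W\cup(S^1\times D^3\times[0,1])$. This is a cobordism from $M_0$ to $M_1$ with $n$ $1$-handles and $n$ $2$-handles. We may assume that the feet of the $1$-handles lie in a ball $B\subset M_0$. Let $V_1$ be the union of $M_0\times[0,1]$ and the $1$-handles, and let $\gamma_1,\dots,\gamma_n$ be the attaching circles of the $2$-handles.

Fix two smooth maps $u:M_0\to M_0$ and $v:V_1\to V_1$, both homotopic to the identity. We choose $u$ to be constant on $B$. We choose $v$ to retract a neighborhood of the $l$-th attaching region onto $\gamma_l$, for each $l$.

Let $\xi$ be a Hermitian bundle of rank $d$ with a unitary connection over $M_0$. Then $u^*\xi$ is trivial, with the trivial connection, over $B$. Given $x_1,\dots,x_n\in U(d)$, extend $u^*\xi$ over $V_1$ so that it is flat on the $i$-th $1$-handle and has parallel transport $x_i$ along it. Call the result $\eta$.

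The holonomy of $\eta$ around $\gamma_l$ is a word in $x_1,\dots,x_n$ with coefficients in $U(d)$. The coefficients are the parallel transports along the arcs of $\gamma_l$ in $M_0\times[0,1]$, so they do not depend on the $x_i$. The exponent sum matrix is that of \eqref{eq2}. By \cite{GR}, we can choose the $x_i$ so that all $n$ holonomies are trivial.

Now $v^*\eta$ has the trivial connection near the attaching regions, so it extends flatly over the $2$-handles. We obtain a bundle over $V$ whose restriction to $M_0$ is isomorphic to $\xi$. Its curvature has norm at most $c\|R^\xi\|$, where $c$ depends only on $u$, $v$ and the metric. By Stokes' theorem, its class $\ch_2$ has the same integral over $M_1$ as over $M_0$.
\end{proof}

The next lemma is an instance of the enlargeability arguments of Gromov and Lawson \cite{GL2}. We include a proof because finite covers are needed.

\begin{lemma}\label{lem54}
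Let $M$ be an oriented mapping torus of a closed oriented $3$-manifold $Y$. If $Y$ has an aspherical prime summand, then $M$ has infinite K-area.
\end{lemma}

\begin{proof}
We use the following construction twice. Let $\delta$ be a real function with bounded differential on a Riemannian manifold, and let $f$ be a map from $\delta^{-1}[0,L]$ to $S^m$. Compose $(f,\delta/L)$ with the collapsing map $S^m\times(\R/\Z)\to S^{m+1}$, and extend by a constant. If $L$ is large and $df$ is small, the resulting map has small differential, after smoothing.

Let $Y_1$ be an aspherical summand. Its group contains the group of a closed orientable surface $S$ of positive genus, by geometrization and \cite{KM}. The corresponding cover $Y_S$ has a compact core $S\times[0,1]$. Let $f_0:Y_S\to S$ be a homotopy equivalence, and let $\delta$ be the signed distance from $S\times\{1/2\}$. Then $(f_0,\delta):Y_S\to S\times\R$ is proper and has degree $\pm1$.

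Lift $f_0$ to the universal covers. Its differential is bounded on $\delta^{-1}[0,L]$. The Euclidean or hyperbolic plane $\tilde S$ has maps of degree one to $S^2$ that are constant outside a compact set and have arbitrarily small differential. The construction therefore gives maps $\tilde Y_1\to S^3$ of degree $\pm1$ with the same two properties. By residual finiteness, the support of such a map embeds in a finite cover of $Y_1$. Pull back along the collapsing map $Y\to Y_1$. We conclude that finite covers $Y'$ of $Y$ have maps to $S^3$ of non-zero degree with arbitrarily small differential.

The infinite cyclic cover of $M$ is $Y\times\R$, and we now let $\delta$ be the second coordinate. Choose $L$ first, and then choose $Y'$ so that the composite $Y'\times[0,L]\to Y'\to S^3$ has small differential. Some power of the monodromy greater than $L$ lifts to $Y'$. So $Y'\times[0,L]$ embeds in a finite cover $M'$ of $M$. The construction gives a map $M'\to S^4$ of non-zero degree with arbitrarily small differential.

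Pull back a fixed bundle over $S^4$ with $\ch_2\neq0$, and take its direct image under $M'\to M$. This is the required bundle.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm15}$]
Put $F_0=F\#J$. There is a sphere-knot $F_1$ with $F_1\geq F_0$ and $F_1\geq U$, where $U$ is trivial. Suppose that the closed fiber $Y$ of $F$ has a prime summand $Y_1$ other than $S^3$ and $S^1\times S^2$. Then $Y_1$ is spherical or aspherical.

Suppose that $Y_1=S^3/\Gamma$ with $1\neq\Gamma\subset SO(4)$. The projection
$$N(F_0)=\pi_1Y*N(J)\longrightarrow\Gamma\subset SO(4)$$
sends $y(F_0)$ to $[Y_1]$. By Proposition~\ref{prop51}, it factors through $N(F_1)$. Now $y(F_1)=0$, by \eqref{eq4} applied to $F_1\geq U$. Hence $[Y_1]$ vanishes in the homology of $SO(4)$, regarded as a discrete group.

On the other hand, this discrete group has a Cheeger--Simons class $\hat e$ of degree $3$ with coefficients in $\R/\Z$, whose Bockstein is the Euler class up to sign \cite{CS}. (For a related use of such classes for sphere-knots, see \cite{Tani}.) Since $\Gamma$ acts freely on $S^3$, the Euler class generates $H^4(\Gamma;\Z)\cong\Z_{|\Gamma|}$. So $\hat e$ is non-zero on the generator $[Y_1]$ of $H_3(\Gamma;\Z)$. This is a contradiction.

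Suppose that $Y_1$ is aspherical. Collapsing $E(J)$ to $E(U)$ gives a map $M(F_0)\to M(F)$ of degree one. By Lemmas~\ref{lem54} and \ref{lem53}, $M(F_1)$ has infinite K-area.

Since $F_1\geq U$, the manifold $M(F_1)$ is also obtained from $S^1\times S^3$ by surgeries of codimension $4$ and $3$. It therefore has a metric of positive scalar curvature \cite{GL1}. It is a homology $S^1\times S^3$, so it is spin and has signature zero. Thus the Dirac operator twisted by a bundle $\xi$ has index $\int\ch_2(\xi)$. By the Lichnerowicz formula, this index vanishes when $\|R^\xi\|$ is less than a positive constant independent of $\xi$ \cite{Gro}. This is again a contradiction.

Finally, let $K$ be non-trivial and $r\geq2$. Then $\Sigma_r(K)$ is not $S^3$, by the Smith conjecture, and it has no summand $S^1\times S^2$ \cite{Plo}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm16}$]
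Let $Y$ be the closed fiber of $F_1$. Put $\pi=\pi_1Y$ and $S=j(N(F_0))\subset\pi$. By \eqref{eq4}, the class $[Y]\in H_3(\pi;\Z)$ comes from $H_3(S;\Z)$. If $Y$ is aspherical, then the cover of $Y$ corresponding to $S$ must have degree one. If $\pi$ is finite, then $[Y]$ has order $|\pi|$, while $|S|$ annihilates $H_3(S;\Z)$. In both cases $S=\pi$. So $j:G_0\to G_1$ is onto.

Every finite group embeds in a unitary group. By Proposition~\ref{prop51}, every homomorphism from $G_0$ to a finite group therefore kills $\ker j$. By \eqref{eq1}, each coloring of $F_0$ by a finite quandle factors uniquely through the surjection $Q(F_0)\to Q(F_1)$. This bijection of colorings preserves weights, by \eqref{eq3}.

If $F_0$ is fibered, then $G_0$ is a split extension of a finitely generated residually finite group by $\Z$, and so is residually finite. Hence $\ker j=1$. By \eqref{eq4}, the isomorphism $j$ shows that the types agree.
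\end{proof}

We end with an application. Let $-F$ be the reverse of $F$, and $T(a,b)$ the $(a,b)$-torus knot. Part (ii) below was proved in \cite{CSS} for $\tau^2T(2,q)$ with $q$ a prime congruent to $3$ modulo $4$. For all $\tau^2T(2,q)$ it follows from \cite{Sun}.

\begin{corollary}\label{cor55}
{\rm (i)} Suppose that $\Sigma_r(K)$ is hyperbolic. If $\tau^rK\geq\tau^sK'$ with $s\geq1$, then $s=r$ and $K'=K$, up to the orientation of the string when $r=2$.

{\rm (ii)} Let $F=\tau^rT(a,b)$, where $T(a,b)$ is non-trivial and $r\geq2$. Then $F\not\geq-F$ and $-F\not\geq F$.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm16} and Lemma~\ref{lem43}.

In (ii), the closed fiber $Y$ is the Brieskorn manifold $\Sigma(a,b,r)$, up to orientation \cite{Mil}, and the closed fiber of $-F$ is $-Y$. If either relation held, Theorem~\ref{thm16} would give an automorphism of $\pi=\pi_1Y$ sending $[Y]$ to $-[Y]$. There are three cases.

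If $\pi$ is infinite, then $Y$ is an aspherical Seifert manifold with non-zero Euler number. Such a manifold has no orientation reversing homotopy self-equivalence \cite[Section~8]{NR}.

If $\pi$ is finite and not cyclic, then it is the quaternion group $Q_8$, the binary tetrahedral group or the binary icosahedral group. Each of these has Sylow $2$-subgroup $Q_8$. Every automorphism of $Q_8$ is a conjugation in $SU(2)$, and so acts trivially on $H_3(Q_8;\Z)=\Z_8$. Hence every automorphism of $\pi$ acts trivially on the $2$-primary part $\Z_8$ of $H_3(\pi;\Z)$, and cannot send $[Y]$ to $-[Y]$.

In the remaining case, $Y=\pm L(q,1)$ with $q\geq3$ odd. The $d$-invariant of the spin structure on $Y$ is $\pm(q-1)/4$, and it changes sign with the orientation. It is a $0$-concordance invariant of $F$ by \cite{Sun}, so $F\not\sim-F$.
\end{proof}

\section*{Appendix}

We prove Lemma~\ref{lem33}. The degree shift and the triviality of the action used below are known for rack spaces \cite{FRS,Cla}; we verify them in the form we need. All coefficients are in $\Z_p$ until the last paragraph.

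Put $X=Q(G,P,t)$. For $x=Ph$, put $e_x=h^{-1}th$. These elements generate $G$, and they satisfy $y*x=ye_x$ and $e_{xg}=g^{-1}e_xg$. For a right $G$-set $T$, let $C_n(T)$ be the vector space with basis $T\times X^n$. Define
\begin{multline*}
\partial(v;x_1,\dots,x_n)=\sum_{i=1}^n(-1)^i\bigl\{(v;x_1,\dots,x_{i-1},x_{i+1},\dots,x_n)\\
-(ve_{x_i};x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_n)\bigr\}.
\end{multline*}
Then $B=C_*(G)$ is a complex of free left $\Z_p[G]$-modules. It has the following three properties.

\begin{itemize}
\item[(a)] The complex $\Z_p\otimes_GB$ is the rack complex $C^R_*(X)$.

\item[(b)] The complex $\Z_p\otimes_PB=C_*(X)$ is isomorphic to $C^R_{\geq1}(X)$ with degrees lowered by one. The isomorphism is $(v;x_1,\dots,x_n)\mapsto(-1)^n(v,x_1,\dots,x_n)$. Note also that $C^R_*(X)=\Z_p\oplus C^R_{\geq1}(X)$ as complexes.

\item[(c)] The group $G$ acts trivially on $H_*(B)$. Indeed, for $x\in X$ put
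$$s(g;x_1,\dots,x_n)=(g;xg,x_1,\dots,x_n).$$
Since $ge_{xg}=e_xg$, the map $\partial s+s\partial$ is left multiplication by $e_x-1$.
\end{itemize}

Define $X'$ and $B'$ in the same way from $(G',P',t')$. Let $D$ be the mapping cone of $B\to B'$, regarded as a complex of $\Z_p[G]$-modules. Let $U_*$ be the homology of the mapping cone of $C^R_*(X)\to C^R_*(X')$.

Let $(S,S')$ be either $(G,G')$ or $(P,P')$. The map $H_*(\Z_p\otimes_SB)\to H_*(\Z_p\otimes_{S'}B')$ factors through group hyperhomology as
$$H_*(S;B)\longrightarrow H_*(S;B')\longrightarrow H_*(S';B').$$
By (c) and the hypothesis of the lemma, the map $H_i(S;H_l(B'))\to H_i(S';H_l(B'))$ is an isomorphism for all $i$ and $l$. Comparing the hyperhomology spectral sequences, we see that the second arrow is an isomorphism. Hence (a) and (b) give
\begin{equation}\label{eq6}
H_m(G;D)\cong U_m\cong H_{m-1}(P;D)\qquad\text{for all }m.
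\end{equation}

Suppose that $D$ is not acyclic, and let $m$ be the least degree with $H_m(D)\neq0$. Then the right side of \eqref{eq6} is zero, and the left side is the space of $G$-coinvariants of $H_m(D)$. By (c), $H_m(D)$ is an extension of one trivial module by another. Being non-zero, it has a non-zero trivial quotient, so its coinvariants are non-zero. This is a contradiction. Hence $D$ is acyclic, and $U_*=0$.

Thus $X\to X'$ induces an isomorphism on rack homology with coefficients in $\Z_p$. The quandle complex is a direct summand of the rack complex, naturally in the quandle \cite{LN}. So the same holds for quandle homology. The five lemma extends this to coefficients in $\Z_{p^k}$. \qed

\end{document}
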